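\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\paa}{\partial}
\newcommand{\nnn}{\nabla}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sing}{Sing}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}

\begin{document}

\title[Movable poles in arbitrary rank]
{The geometry of the movable poles in arbitrary rank:\\
singularities of the Malgrange divisor,\\
and a Torelli theorem for the $tt^*$ equations}
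\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The movable poles of a solution of an isomonodromy equation form a
hypersurface, the Malgrange divisor. We study its singularities in any rank
and any genus, for all irreducible monodromy data.

If at least three of the deformation parameters belong to rank one summands
at the poles of the connection, the divisor is reduced. If at least five do,
it is normal. More precisely, outside a subset of large codimension it obeys
the theorems of Riemann, Kempf and Martens on theta divisors of Jacobians.
The bounds are sharp. In particular, the tau function of every irreducible
Jimbo--Miwa--Ueno system of rank at least three with an irregular pole has
simple zeros.

For the $tt^*$ equations this describes, in every rank, how the metric
degenerates along a wall of singularities. We also prove that from rank three
on, the $3$-jet of a wall at one general point determines the whole solution.
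In rank two, which is Painlev\'e III of type $(0,0,4,-4)$, this is false.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Guest and Hertling \cite{GH15} describe the singularities of the solutions of
$P_{III}(0,0,4,-4)$ in terms of rank 2 vector bundles with connections. All
zeros and poles are simple. At each of them the bundle is
$\OO(1)\oplus\OO(-1)$. The real-valued solutions are solutions of the $tt^*$
equations, and at each zero or pole their metric changes sign.

In higher rank there are many times, and the singular set of one solution is
a hypersurface. A priori it could have multiple components, its sheets could
cross, and the bundles on it could be of any splitting type. This paper has
two aims. The first is to determine its local structure. The second is to
show that, for the $tt^*$ equations, a small piece of it determines the
solution.

Sections \ref{s1.1} and \ref{s1.2} state the results. Section \ref{s1.3}
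explains the method and where to find the proofs. Earlier work is discussed
in section \ref{s1.4}, and section \ref{s1.5} says what is left open.

\subsection{The Malgrange divisor}\label{s1.1}

Let $(H_x,\nnn)$, $x\in M$, be an isomonodromic family of rank $n$ on a
compact Riemann surface $X$. Let $L$ be a line bundle with
$\chi(H_x\otimes L)=0$. Put
\[
k(x):=h^0(H_x\otimes L),\qquad W_k:=\{x\in M\,|\,k(x)\geq k\},\qquad
\Theta:=W_1 .
\]
The determinant of cohomology gives a local equation $\tau$ of the
\emph{Malgrange divisor} $\Theta$. We always give $\Theta$ the multiplicities
defined by $\tau$. The classical case is $X=\P^1$, $\deg H_x=0$,
$L=\OO(-1)$. Then $\Theta$ is the set where $H_x$ is not trivial, and it
carries the movable poles.

Two kinds of deformation parameter will be called \emph{simple times}
(definition \ref{t2.1}). One is the coefficient of $z^{-1}$ in the exponent
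which belongs to a simple eigenvalue of the leading term at an irregular
pole. The other is the position of a logarithmic pole whose residue has rank
one and nonintegral trace. A Jimbo--Miwa--Ueno system \cite{JMU81} with $d$
irregular poles has at least $nd$ simple times.

\begin{theorem}\label{t1.1}
Consider an irreducible family with $N\geq 1$ simple times. All codimensions
are taken in $M$.

(a) There is a closed analytic subset $B\subset\Theta$ of codimension at
least $N/2$ with the following property. At every $x\in\Theta-B$ the function
$\tau$ vanishes to order exactly $k(x)$, and $\Theta$ has at worst a rational
singularity.

(b) For $k\geq1$, every component of $W_k$ has codimension at least
$\min(2k-1,N/2)$.

(c) If $N\geq 3$, then $\Theta$ is reduced, and $k(x)=1$ on a dense open
subset of $\Theta$.

(d) If $N\geq 5$, then $\Sing\Theta$ has codimension at least $3$. Thus
$\Theta$ is normal, and its irreducible components are pairwise disjoint.
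\end{theorem}

The monodromy data are not assumed generic. The bounds in (a) and (b) are
attained for all even $N$ and all $k$. Part (c) fails for $N=2$, and part (d)
fails for $N=4$ (remarks \ref{t4.1}).

\begin{corollary}\label{t1.2}
Consider an irreducible family of degree $0$ on $\P^1$ of one of these kinds:

(i) a Jimbo--Miwa--Ueno family of rank $n\geq 3$ with an irregular pole, or
of rank $2$ with two irregular poles;

(ii) a Schlesinger family in which at least three finite poles have residues
of rank one and nonintegral trace.

Then the isomonodromic tau function vanishes to first order along every
component of $\Theta$. Outside codimension $2$, the bundles on $\Theta$ are
$\OO(1)\oplus\OO^{n-2}\oplus\OO(-1)$. The coefficients of the linear system
have poles of order at most $2$ along $\Theta$.
\end{corollary}

\subsection{Singular solutions of the $tt^*$ equations}\label{s1.2}

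The semisimple solutions of the $tt^*$ equations \cite{CV91}, \cite{Du93},
also called TERP structures \cite{He03}, are given by isomonodromic families
on $\P^1$ with a pairing, a real structure, and poles of order 2 at $0$ and
$\infty$. The eigenvalues $u_1,\dots,u_n$ and $v_1,\dots,v_n$ of the two pole
parts are $N=2n$ simple times. We call these families \emph{of $tt^*$ type}.
The $tt^*$ metric $h$ lives on the real locus $v=\overline u$. It is singular
where this locus meets $\Theta$, and we call that intersection the
\emph{wall}. Semisimple Frobenius manifolds \cite{Du96} give similar families
with a logarithmic pole at $\infty$ and $N=n$. We call them \emph{of
Frobenius type}. See definitions \ref{t5.1} and \ref{t7.1}.

\begin{theorem}\label{t1.3}
Consider an irreducible $tt^*$ solution of rank $n\geq 2$. Remove from its
wall a closed subset of real codimension at least $3$ in the real locus
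(empty if $n=2$). What remains is a smooth real hypersurface on which the
following holds.

(a) The bundle is $\OO(1)\oplus\OO^{n-2}\oplus\OO(-1)$. In the canonical
frame, $h$ has a simple pole with residue of rank one.

(b) One eigenvalue of $h$ passes through $\infty$ and its reciprocal passes
through $0$. The others stay finite and nonzero. Across the wall the
signature $(p,q)$ becomes $(p-2,q+2)$ or $(p+2,q-2)$.
\end{theorem}

So, outside codimension $3$, the metric degenerates in every rank like the
rank 2 metric $\diag(f,f^{-1})$ of \cite[theorem 16.3]{GH15} at a zero of
$f$.

Call a point of $\Theta$ \emph{principal} if none of the derivatives of
$\tau$ in the $N$ simple times vanishes there. For irreducible families with
$N\geq3$ such points are dense in $\Theta$ (remarks \ref{t4.1}).

\begin{theorem}\label{t1.4} (Torelli theorem)

(a) Consider two families over the same base, both of $tt^*$ type and rank
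$n\geq 3$, or both of Frobenius type and rank $n\geq 5$. Suppose that their
Malgrange divisors have the same $3$-jet at one principal point. Then the two
families are isomorphic at all nearby points outside the divisors. In
particular they have the same monodromy data.

(b) Suppose that the walls of two $tt^*$ solutions of rank $n\geq 3$ have the
same $3$-jet at a point which is principal for both. Then their metrics agree
up to the signs of the canonical frame and a global sign.
\end{theorem}

In rank 2 this is false. By \cite[lemma 1.2, theorem 10.3]{GH15} a
one-parameter family of solutions of $P_{III}(0,0,4,-4)$ has a zero at a
given point $x_0$. All of them share the component
$(u_1-u_2)(v_1-v_2)=4x_0^2$ of $\Theta$. There the singular initial datum
consists of the position of the singularity, signs, and one more number. From
rank 3 on, the shape of the wall is itself the singular initial datum.

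\subsection{Method and guide to the proofs}\label{s1.3}

The derivative of the matrix whose determinant is $\tau$ is a Petri map, as
for a Jacobian (section \ref{s2}). The set $B$ is the set where this bilinear
map has a zero divisor. Section \ref{s3} contains the main step. Along $B$ we
apply the residue theorem to all covariant derivatives of a section at once.
The result says that $B$ lies formally inside a Brieskorn--Pham singularity
$\sum_{i=1}^N y_i^{d_i}=0$. This singularity is isolated, so a smooth
subvariety through it has dimension at most $N/2$. Section \ref{s4} deduces
theorem \ref{t1.1} and corollary \ref{t1.2}.

Section \ref{s5} introduces the rotation coefficients of families with a
pairing. Section \ref{s6} proves theorem \ref{t1.4} (a) by comparing two sets
of rotation coefficients degree by degree. Section \ref{s7} treats real
solutions.

\subsection{Related work}\label{s1.4}

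The Painlev\'e property and the relation between $\Theta$ and the tau
function are due to Miwa \cite{Mi81}, Malgrange \cite{Ma83} and Palmer
\cite{Pa99}. These results do not bound the multiplicities of $\Theta$.
Bolibruch \cite{Bo00} studied the orders of the movable poles of the
Schlesinger equations; see also Gontsov \cite{Go08}. In rank 2, Heu
\cite{Heu09} bounded the codimensions of the strata of unstable bundles on
every leaf. For certain irregular systems of rank 2, Bibilo and Gontsov
\cite{BG12} proved that $\Theta$ is smooth, and that the poles have order at
most 2, near points of the generic splitting type. These papers and
\cite{GH15} are the closest predecessors of theorems \ref{t1.1} and
\ref{t1.3} known to us. We know of no predecessor of theorem \ref{t1.4}.

Several ingredients are borrowed. The residue identity in lemma \ref{t3.1} is
a form of the bilinear identity of the KP hierarchy \cite{DJKM81}. Its
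restriction to one flow corresponds to the argument of Segal and Wilson
\cite[\S8]{SW85} on the order of vanishing of $\tau$ in the first KP
direction; see also \cite{BV03}. That argument already gives $\Theta\neq M$,
and we do not regard this part of theorem \ref{t1.1} as new. The passage from
a nondegenerate Petri map to the geometry of $\Theta$ follows Martens
\cite{Mar67} and Kempf \cite{Ke73}; see \cite{ACGH85}. The equations for the
rotation coefficients are those of Darboux and Egoroff, used by Dubrovin in
\cite{Du93}, \cite{Du96}. The eigenvalues computed in section \ref{s6} are
Kowalevski exponents. The new steps are the bound on $B$ and the recovery of
the solution from a jet of $\Theta$.

\subsection{Open problems}\label{s1.5}

(I) Our results hold at the points of every leaf, but they concern the local
structure of $\Theta$. They do not give the order in which a one-parameter
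family of real solutions meets the walls. In rank 2 that order is determined
in \cite[theorem 18.4]{GH15}.

(II) The proof of theorem \ref{t1.4} uses the pairing. Is a general
Jimbo--Miwa--Ueno family determined by a germ of $\Theta$, up to rank one
twists and duality? The Frobenius type with $n=4$ is also left open.

\section{Simple times and the Petri map}\label{s2}

In this section we fix the class of families and compute the first derivative
of the matrix which defines $\Theta$. We write $\paa_i=\paa/\paa x_i$, and $K$
is the canonical bundle of $X$.

\begin{definition}\label{t2.1}
(a) Let $X$ be a compact connected Riemann surface. Let $D\subset X$ be finite
and nonempty, with a local coordinate $z$ centred at each of its points. Let
$T\subset\C^N$ be open and connected, and let $H\to X\times T$ be a
holomorphic vector bundle with a flat meromorphic connection $\nnn$.

Suppose that each index $i\in\{1,\dots,N\}$ is attached either to a point of
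$D$, or to a moving point given by $z=x_i$ in a coordinate disc. The moving
points are distinct and lie outside $D$, and $\nnn$ has poles only at $D$ and
at the moving points. Then $x_1,\dots,x_N$ are \emph{simple times} if,
locally on $T$, the following holds.

(I) At each $p\in D$ the formal completion of $H$ is a direct sum
\[
R\oplus\bigoplus_{i\text{ attached to }p}\OO_T[[z]]\,e_i
\]
whose summands are $\nnn$-invariant after $z$ is inverted. For all $j$,
\[
\nnn_{\paa_j}R\subset R,\qquad \nnn_{\paa_j}e_i=-\delta_{ij}\,z^{-1}e_i .
\]

(L) Near the moving point with index $i$, $H=R\oplus\OO\, e_i$. Here $R$ is
invariant, $\nnn$ has no pole on $R$, and
$\nnn e_i=\theta_i\,d\log(z-x_i)\,e_i$ with $\theta_i\in\C-\Z$.

(b) More generally we allow a connected base $M$ which is locally a product
$T\times M'$. All data may depend holomorphically on $M'$, and each slice
$T\times\{t'\}$ is as in (a).

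(c) The family is \emph{irreducible} if no $H_x$ has a proper nonzero
$\nnn$-invariant subbundle.
\end{definition}

\begin{remarks}\label{t2.2}
(i) The universal deformations of \cite{JMU81}, \cite{Ma83}, \cite{Pa99} are
of this kind, also over $\Theta$. At an irregular pole the $e_i$ are the
frame of the formal normal form; see \cite[II.5]{Sa02}. The remaining times
are coordinates on $M'$. Condition (L) is the normal form of a nonresonant
logarithmic pole with residue of rank one.

(ii) A point of $D$ need not carry any index, so points may be added to $D$.
\end{remarks}

Fix $L$ with $\chi(H_x\otimes L)=0$, independent of the simple times. A
section $s$ of $H_x\otimes L$ has a component $s_i$ along $e_i$. A section
$s^*$ of $H_x^*\otimes L^{-1}\otimes K$ has a component $s_i^*=s^*(e_i)$. The
product $s_is_i^*$ is a formal 1-form at the pole with index $i$. Define the
\emph{Petri map}
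\begin{gather*}
\mu:H^0(H_x\otimes L)\times H^0(H_x^*\otimes L^{-1}\otimes K)\to\C^N,\\
\mu_i(s,s^*):=\Res\frac{s_is_i^*}{z}\ \text{ in case (I)},\qquad
\mu_i(s,s^*):=\theta_i\Res\frac{s_is_i^*}{z-x_i}\ \text{ in case (L)}.
\end{gather*}
Both spaces of sections have dimension $k(x)$. Put
\begin{equation}\label{2.1}
B:=\{x\in M\,|\,\mu(s,s^*)=0\text{ for some }s\neq0,\ s^*\neq 0\}.
\end{equation}

\begin{lemma}\label{t2.3}
In an irreducible family, $s\neq 0$ implies $s_i\neq0$ for all $i$, and
$s^*\neq0$ implies $s_i^*\neq0$ for all $i$.
\end{lemma}

{\bf Proof:} Trivialize $L$ meromorphically. The meromorphic sections of $H_x$
with $s_i=0$ form a $\nnn$-invariant vector space over $\C(X)$. It is a proper
subspace, since the meromorphic sections span the formal completion. So it is
zero. The dual connection is irreducible too. \hfill$\Box$

\medskip
Locally on $M$ choose $m\geq1$ with $H^1(H_x\otimes L(mD))=0$. Let
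$\mathcal V$ be the vector bundle with fibres $H^0(H_x\otimes L(mD))$. Let
$\mathcal W$ be the vector bundle of polar parts of order at most $m$ along
$D$. Taking polar parts gives a map
\[
\Phi:\mathcal V\to\mathcal W,\qquad \tau:=\det\Phi,
\]
between bundles of equal rank. The kernel of $\Phi(x)$ is
$H^0(H_x\otimes L)$. By Serre duality, the annihilator of its image under the
residue pairing $\langle\,,\rangle$ is $H^0(H_x^*\otimes L^{-1}\otimes K)$.

\begin{lemma}\label{t2.4}
For $s$ in the kernel of $\Phi(x_0)$ and $s^*$ in the annihilator of its
image,
\[
\langle\paa_i\Phi(x_0)\,s,\,s^*\rangle=\mu_i(s,s^*).
\]
In particular $B$ is a closed analytic subset of $M$.
\end{lemma}

{\bf Proof:} We may restrict to a slice. Extend $s$ to a local section
$\tilde s$ of $\mathcal V$. Near a point of $D$ write
$\tilde s=g+\sum_j(x_j-x_{0,j})w_j$, with $g$ holomorphic and $w_j$
meromorphic. The polar parts of the $w_i$ represent $\paa_i\Phi(x_0)s$ modulo
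the image of $\Phi(x_0)$. At $x_0$ we have $g=s$ and
$\nnn_{\paa_i}\tilde s=\nnn_{\paa_i}g+w_i$. So the polar part of the global
meromorphic section $\nnn_{\paa_i}\tilde s|_{x_0}$ consists of the $w_i$ and
one more term. That term is the polar part of $-s_ie_i/z$ in case (I), and of
$-\theta_is_ie_i/(z-x_i)$ in case (L). Pair with $s^*$ and apply the residue
theorem. This gives the formula.

It follows that the triples $(x,[s],[s^*])$ with $\mu(s,s^*)=0$ form a closed
analytic subset
$\widetilde B\subset\P(\mathcal V)\times_M\P(\mathcal W^*)$. Its image under
the proper projection to $M$ is $B$. \hfill$\Box$

\section{A residue identity and a Brieskorn--Pham singularity}\label{s3}

In this section the family is irreducible and $M=T$. We bound the dimension
of $B$ by using the higher order analogue of lemma \ref{t2.4}.

\begin{lemma}\label{t3.1}
Let $Z\subset T$ be a small connected complex submanifold. Let $s$ be a
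holomorphic section of $H\otimes L$ on $X\times Z$ with $s|_x\neq0$ for all
$x\in Z$. Then the following holds for all $x_0$ in a dense open subset of
$Z$ and all nonzero $s^*\in H^0(H_{x_0}^*\otimes L^{-1}\otimes K)$.

Put $\xi_i:=x_i-x_{0,i}$. There are integers $d_i\geq1$ and units $U_i$ of
the completed local ring $\widehat\OO_{Z,x_0}$ such that
\begin{equation}\label{3.1}
\sum_{i=1}^N\xi_i^{d_i}\,U_i=0\quad\text{in }\widehat\OO_{Z,x_0}.
\end{equation}
Moreover $d_i=1$ if and only if $\mu_i(s|_{x_0},s^*)\neq0$.
\end{lemma}

{\bf Proof:} Trivialize $L$ near the poles. Expand
\[
s_i=\sum_{a\geq m_i}c_{ia}\,z^a\ \text{ in case (I)},\qquad
s_i=\sum_{a\geq m_i}c_{ia}\,(z-x_i)^a\ \text{ in case (L)},
\]
with $c_{ia}\in\OO(Z)$ and $c_{im_i}\not\equiv0$. This is possible by lemma
\ref{t2.3}. Take $x_0$ where no $c_{im_i}$ vanishes. Let $\zeta=z$ in case
(I) and $\zeta=z-x_{0,i}$ in case (L). By lemma \ref{t2.3} again,
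$s_i^*=\sum_{b\geq m_i^*}c^*_{ib}\,\zeta^b\,d\zeta$ with $c^*_{im_i^*}\neq0$.
Put $d_i:=m_i+m_i^*+1$. The last statement of the lemma is then clear.

Let $t$ be coordinates on $Z$ centred at $x_0$. Consider the formal series
\[
\hat s:=\sum_\alpha\frac{t^\alpha}{\alpha!}\,
(\nnn_{\paa/\paa t}^{\,\alpha}s)\big|_{t=0}.
\]
Its coefficients are global meromorphic sections of $H_{x_0}\otimes L$. So the
residues of $s^*(\hat s)$ sum to zero in $\C[[t]]$. The components in the
summands $R$ have no poles and contribute nothing.

In case (I), $\nnn_{\paa/\paa t}$ acts on the component $s_i$ as
$e^{\xi_i/\zeta}\circ\paa/\paa t\circ e^{-\xi_i/\zeta}$. Hence
$\hat s_i=e^{-\xi_i/\zeta}s_i$ in $\C((\zeta))[[t]]$, and
\[
\Res(\hat s_is_i^*)=\sum_{a,b}c_{ia}\,c^*_{ib}\,
\frac{(-\xi_i)^{a+b+1}}{(a+b+1)!}.
\]
In case (L) we get $\hat s_i=(1-\xi_i/\zeta)^{\theta_i}s_i$ in the same way.
As $z-x_i=\zeta(1-\xi_i/\zeta)$, this gives
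\[
\Res(\hat s_is_i^*)=\sum_{a,b}c_{ia}\,c^*_{ib}\,
\binom{\theta_i+a}{a+b+1}(-\xi_i)^{a+b+1}.
\]
The binomial coefficients are nonzero, because $\theta_i\notin\Z$. In both
cases the term $(a,b)=(m_i,m_i^*)$ is $\xi_i^{d_i}$ times a unit, and all
other terms are divisible by $\xi_i^{d_i+1}$. \hfill$\Box$

\medskip
The next lemma is the familiar bound for a smooth subvariety through an
isolated hypersurface singularity.

\begin{lemma}\label{t3.2}
Suppose that $y_1,\dots,y_N$ generate the maximal ideal of
$\C[[t_1,\dots,t_r]]$, and that $\sum_iy_i^{d_i}=0$ with all $d_i\geq2$. Then
$r\leq N/2$.
\end{lemma}

{\bf Proof:} The map $\C[[Y_1,\dots,Y_N]]\to\C[[t]]$, $Y_i\mapsto y_i$, is
onto. Its kernel is generated by $c=N-r$ elements $g_j$ with independent
linear parts. So $F:=\sum_iY_i^{d_i}=\sum_jg_jh_j$ for some $h_j$. As $F$ has
no linear part, all $h_j(0)=0$. The partial derivatives of $F$ lie in the
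ideal $(g_1,\dots,g_c,h_1,\dots,h_c)$. Hence this proper ideal contains all
$Y_i^{d_i-1}$ and has height $N$. Krull's theorem gives $N\leq 2c$.
\hfill$\Box$

\begin{theorem}\label{t3.3}
(a) $\dim B\leq N/2$.

(b) $\Theta$ contains no open piece of a line parallel to a coordinate axis.
\end{theorem}

{\bf Proof:} (a) Every component of $B$ is locally the image of a component of
$\widetilde B$. At a general point this map is a submersion between
manifolds. So there is a smooth open piece $Z$ of the given component with a
holomorphic section $x\mapsto(x,[s(x)],[s^*(x)])$ of $\widetilde B$. After
shrinking $Z$, the $s(x)$ form a section as in lemma \ref{t3.1}. Apply that
lemma at a general $x_0\in Z$ with $s^*=s^*(x_0)$. Then all $d_i\geq2$. The
elements $y_i:=\xi_iU_i^{1/d_i}$ generate the maximal ideal of
$\widehat\OO_{Z,x_0}$, because the $\xi_i$ do. By \eqref{3.1},
$\sum_iy_i^{d_i}=0$. Lemma \ref{t3.2} gives $\dim Z\leq N/2$.

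(b) Let $Z\subset\Theta$ be a disc in the $x_i$-direction. After shrinking,
$k(x)$ is constant on $Z$, so $s$ and $s^*$ as in lemma \ref{t3.1} exist. As
$\xi_j=0$ on $Z$ for $j\neq i$, \eqref{3.1} reads $\xi_i^{d_i}U_i=0$. This is
absurd. \hfill$\Box$

\section{The singularities of the Malgrange divisor}\label{s4}

We now prove the results of section \ref{s1.1} and show that they are sharp.
The base is again a general $M$.

\medskip
{\bf Proof of theorem \ref{t1.1}:} The set $B$ in \eqref{2.1} is analytic, and
by theorem \ref{t3.3} it has codimension at least $N/2$ in every slice. So it
has codimension at least $N/2$ in $M$. By theorem \ref{t3.3} (b),
$\Theta\neq M$.

Let $x_0\in\Theta-B$ and $k_0=k(x_0)$. Near $x_0$, $\Phi$ is equivalent to the
sum of an identity matrix and a $k_0\times k_0$ matrix $A(x)$ with
$A(x_0)=0$. We may take $\tau=\det A$. Write $dA$ for the derivative at
$x_0$. By lemma \ref{t2.4},
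\begin{equation}\label{4.1}
\langle dA\cdot s,s^*\rangle\neq0\ \text{ in }T^*_{x_0}M
\quad\text{for all }s\neq0,\ s^*\neq0 .
\end{equation}

(b) Let $Z$ be a component of $W_k$. If $Z\subset B$ there is nothing to
prove. Otherwise choose a smooth point $x_0\in Z-B$ near which $k(x)=k_0\geq k$
is constant on $Z$. Then $A$ vanishes on $Z$. So the bilinear map \eqref{4.1}
takes values in the conormal space of $Z$. The kernel of the induced linear
map on $\C^{k_0}\otimes\C^{k_0}$ misses the Segre variety, which has dimension
$2k_0-2$. Hence the conormal space has dimension at least $2k_0-1$.

(a) Choose a tangent vector $\eta$ for which $dA(\eta)$ has the largest
possible rank. Suppose that this rank is less than $k_0$. Take nonzero $s$ in
the kernel of $dA(\eta)$ and nonzero $s^*$ annihilating its image. By
\eqref{4.1} there is an $\eta'$ with $\langle dA(\eta')s,s^*\rangle\neq0$.
Then $dA(\eta+\varepsilon\eta')$ has larger rank for small $\varepsilon\neq0$,
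a contradiction. So $\det dA\not\equiv0$, and $\tau$ has order exactly $k_0$.

In particular $\Theta$ is smooth outside $B\cup W_2$. The proof of (b) shows
that $W_2-B$ has codimension at least $3$. So $\Theta-B$ is reduced, and
$k(x)=1$ on a dense open subset of it.

For rationality we use Kempf's resolution. Near $x_0$ let
\[
Y:=\{(x,[s])\in M\times\P^{k_0-1}\,|\,A(x)s=0\},\qquad\pi:Y\to M.
\]
By \eqref{4.1} the map $\eta\mapsto dA(\eta)s$ is onto for each $s\neq0$. So
$Y$ is smooth of codimension $k_0$ near the connected fibre
$\pi^{-1}(x_0)$. The map $\pi$ is an isomorphism onto $\Theta$ over the points
with $k(x)=1$. Hence it is a resolution of $\Theta$. The Koszul complex
$\Lambda^j(\OO(-1)^{k_0})$ resolves $\OO_Y$. Its terms with $0<j<k_0$ have no
direct images, and the term $j=k_0$ has only $R^{k_0-1}\pi_*$. Therefore
$R^i\pi_*\OO_Y=0$ for $i>0$, and $\pi_*\OO_Y$ is a quotient of $\OO_M$. This
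quotient is reduced with support $\Theta$, so it is $\OO_\Theta$. Thus the
singularity is rational.

(c)+(d) We have $\Sing\Theta\subset B\cup W_2$, and this set has codimension
at least $\min(3,N/2)$. Codimensions are integers, so this is at least $2$ for
$N\geq3$ and at least $3$ for $N\geq5$. A hypersurface is reduced if it is
smooth at its general points, and normal if it is smooth in codimension one.
\hfill$\Box$

\medskip
{\bf Proof of corollary \ref{t1.2}:} In all cases $N\geq3$. The isomonodromic
tau function differs from the determinant $\tau$ by a unit (\cite{Ma83} in the
Fuchsian case, \cite{Pa99} in general). So its zeros are simple by theorem
\ref{t1.1} (c). A bundle of degree $0$ with $h^0(H_x(-1))=1$ is
$\OO(1)\oplus\OO^{n-2}\oplus\OO(-1)$.

The linear system is the matrix of $\nnn$ in a frame $\sigma$ of global
sections of $H_x$. This frame is normalized at $\infty$ by a frame which
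depends holomorphically on $x$. Take $L=\OO(-\infty)$ and $\infty\in D$. Then
$\sigma$ is obtained by applying $\Phi^{-1}$ to holomorphic sections of
$\mathcal W$. So $\tau\sigma$ is holomorphic. The dual family is irreducible,
has $N$ simple times (replace $z$ by $-z$ in (I)), and has the same reduced
divisor $\Theta$. So $\tau\sigma^*$ is holomorphic as well, where $\sigma^*$
is the dual frame. Hence the coefficients of $\tau^2\sigma^*(\nnn_{\paa_z}\sigma)$
are holomorphic along $\Theta$. \hfill$\Box$

\begin{remarks}\label{t4.1}
(i) Let $N\geq3$. Then the principal points are dense in $\Theta$. For if
$\paa_i\tau$ vanished on a component, then $\paa_i$ would be tangent to its
smooth part. This contradicts theorem \ref{t3.3} (b).

(ii) The bounds are sharp. Take an irreducible family of rank 2 on $\P^1$
with $d$ poles of order 2, and use the $N=2d$ eigenvalues of the pole parts as
times. Other poles are allowed and stay fixed. Choose $x_0$ with $H_{x_0}$
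trivial. Modify $H$ at one further point so that $H_{x_0}$ becomes
$\OO(k)\oplus\OO(-k)$, keeping the new lattice constant in a flat frame. The
result is again an irreducible family with $N$ simple times.

Let $\Delta_p$ be the sum of the two fields $\paa_i$ attached to a double pole
$p\in\C$. The operator $\nnn_{\Delta_p}+(z-p)^{-1}$ has no poles. So the type
of $H_x$ is constant along $\Delta_p$, and $W_k$ has codimension at most
$N/2$ at $x_0$. It also has codimension at most
$h^1(\mathrm{End}\,H_{x_0})=2k-1$ there. So equality holds in theorem
\ref{t1.1} (b), and for large $k$ also in (a). Since $W_2\subset\Sing\Theta$,
the case $k=2$ gives a nonreduced $\Theta$ for $N=2$ and a nonnormal $\Theta$
for $N=4$.

(iii) Some hypothesis on the times is needed. Take the symmetric square of a
rank 2 Schlesinger family with Zariski dense monodromy. It is irreducible, but
$k(x)\geq2$ on the whole of $\Theta$.
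\end{remarks}

\section{Families with a pairing and their rotation coefficients}\label{s5}

From now on $X=\P^1$ with coordinate $z$, $D=\{0,\infty\}$, $M=T$ and
$L=\OO(-\infty)$. The local coordinates are $z_0=z$ and $z_\infty=1/z$. We
encode a family with a pairing by a symmetric matrix of meromorphic
functions.

\begin{definition}\label{t5.1}
Let $H$ have rank $n$ and a flat, symmetric, nondegenerate pairing $P$
between the fibres at $z$ and $-z$, as in \cite[definition 6.1]{GH15}. Suppose
that $H$ has a formal frame $e_i$, $i\in I_0:=\{1,\dots,n\}$, at $0$ with
\[
\nnn e_i=-d(u_i/z)\,e_i,\qquad P(e_i(z),e_j(-z))=\delta_{ij},
\]
where the $u_i$ are distinct.

(a) The family is \emph{of Frobenius type} if $x=(u_1,\dots,u_n)$, and
$\nnn_{z\paa_z}$ and all $\nnn_{\paa_i}$ are holomorphic at $\infty$. Then
$N=n$ and $I_\infty:=\emptyset$.

(b) It is \emph{of $tt^*$ type} if $x=(u_1,\dots,u_n,v_1,\dots,v_n)$ with
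distinct $v_i$, and there is a formal frame $e_{n+i}$ at $\infty$, orthonormal
in the same sense, with $\nnn e_{n+i}=-d(v_iz)\,e_{n+i}$. Then $N=2n$ and
$I_\infty:=\{n+1,\dots,2n\}$.
\end{definition}

Each $e_i$ is unique up to a sign. The universal isomonodromic deformations of
semisimple Frobenius manifolds and of semisimple TERP structures are of these
types; see \cite{Du96}, \cite{Sa02} and \cite[chapter 17]{GH15}. A family of
$tt^*$ type is an orthogonal sum of irreducible ones. Indeed, at each pole an
invariant subbundle is formally spanned by some of the $e_i$, so $P$ is
nondegenerate on it.

Trivialize $L$ by $1$ at $0$ and by $z_\infty$ at $\infty$. For
$x\notin\Theta$ the map $\Phi(x)$ is invertible. So for $j\in I_p$ there is a
unique meromorphic section $\psi_j$ of $H_x\otimes L$ whose only polar part is
$z_p^{-1}e_j$. Write its component with index $i\in I_q$ as
\[
\psi_{ij}=\delta_{ij}\,z_q^{-1}+\beta_{ij}+O(z_q).
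\]
The $\beta_{ij}$ with $i\neq j$ are the \emph{rotation coefficients}. Put
\[
\Delta_p:=\sum_{i\in I_p}\paa_i,\qquad
E:=\sum_{i\in I_0}x_i\paa_i-\sum_{i\in I_\infty}x_i\paa_i .
\]

\begin{lemma}\label{t5.2}
(a) For distinct $i,j,l$,
\begin{equation}\label{5.1}
\beta_{ij}=\beta_{ji},\qquad\paa_l\beta_{ij}=-\beta_{il}\beta_{lj}.
\end{equation}

(b) For $i\neq j$ we have $\Delta_p\beta_{ij}=0$ and
$E\beta_{ij}=\epsilon_{ij}\beta_{ij}$, where the integer $\epsilon_{ij}$
depends only on $i$ and $j$. The divisor $\Theta$ is invariant under
$\Delta_p$ and $E$.

(c) For $x\notin\Theta$, the point $x$ and the rotation coefficients at $x$
determine $(H_x,\nnn,P)$.

(d) Suppose $k(x_0)=1$. Then $\tau\beta_{ij}$ is holomorphic near $x_0$, and
there are $a,b\in\C^N$ with
\[
(\tau\beta_{ij})(x_0)=a_ib_j,\qquad\paa_i\tau(x_0)=a_ib_i .
\]
Neither $a$ nor $b$ vanishes on all of a nonempty $I_p$.
\end{lemma}

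{\bf Proof:} (a) Consider the 1-form $P(\psi_i(z),\psi_j(-z))\,dz$. At a pole
$p$ with $I_p\neq\emptyset$ it equals
$\sum_{l\in I_p}\psi_{li}(z_p)\psi_{lj}(-z_p)\,dz_p$, and elsewhere it is
holomorphic. The sum of its residues is $\beta_{ij}-\beta_{ji}$.

For $l\neq j$, comparison of polar parts gives
$\nnn_{\paa_l}\psi_j=-\beta_{lj}\psi_l$. The constant term of the component
with index $i$ is the second equation.

(b) Let $I_p\neq\emptyset$. The operator $\nnn_{\Delta_p}+z_p^{-1}$ has no
poles, so $\Theta$ is invariant under $\Delta_p$. Applied to $\psi_j$ it gives
a section without polar part, hence zero. The constant terms give
$\Delta_p\beta_{ij}=0$.

The operator $\nnn_{z\paa_z}+\nnn_E$ annihilates all $e_i$ and has no poles.
So $\Theta$ is invariant under $E$. The operator acts on components by
$z_0\paa_{z_0}+E$ at $0$, and by $-z_\infty\paa_{z_\infty}-1+E$ at $\infty$.
By comparison of polar parts it maps $\psi_j$ to $-\psi_j$ for $j\in I_0$, and
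to $0$ for $j\in I_\infty$. The constant terms give the claim.

(c) The sections $\sigma_j:=z\psi_j$, $j\in I_0$, form a global frame of $H_x$
with $\sigma_j(0)=e_j(0)$. It is orthonormal for $P$. We call it the
\emph{canonical frame}. Put $U=\diag(u_i)$, $V=\diag(v_i)$ and
$\beta^0=(\beta_{ij})_{i,j\in I_0}$. For the $tt^*$ type put
$\mathsf m=(\beta_{n+i,j})_{i,j\in I_0}$. Then
$\sigma_j(\infty)=\sum_i\mathsf m_{ij}e_{n+i}(\infty)$, so
$\mathsf m^t\mathsf m={\bf 1}_n$. Expansion at the two poles gives
\[
\nnn_{z\paa_z}\sigma=\sigma\left(z^{-1}U+[U,\beta^0]
-z\,\mathsf m^{-1}V\mathsf m\right).
\]
For the Frobenius type the last term is absent. The diagonal of $\beta^0$ does
not enter.

(d) We have $\adj\Phi(x_0)=s\otimes s^*$ for suitable generators $s,s^*$ of
the two spaces of sections. Let $a_i$ and $b_i$ be the constant terms of $s_i$
and $s_i^*/dz_p$. The section $\tau\psi_j=(\adj\Phi)(z_p^{-1}e_j)$ is
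holomorphic in $x$ and equals $b_js$ at $x_0$. Also
$\paa_i\tau=\tr(\adj\Phi\cdot\paa_i\Phi)$, which at $x_0$ is $a_ib_i$ by lemma
\ref{t2.4}. Finally, $s$ and $s^*$ vanish nowhere on $\P^1$, since
$k(x_0)=1$. \hfill$\Box$

\section{A jet of the divisor determines the family}\label{s6}

This section proves theorem \ref{t1.4} (a). In both cases $N\geq5$. We look at
the lowest degree in which two sets of rotation coefficients differ. The
symmetries force this degree to be at most 2, and the common $3$-jet then
excludes it.

Let $\tau,\beta$ and $\tau',\beta'$ belong to the two families, and let $x_0$
be the principal point, with maximal ideal $\mm$. The hypothesis means that
$\tau'\equiv\tau$ modulo $\mm^4$, after $\tau'$ is multiplied by a unit. Put
\[
y:=x-x_0,\qquad\nu_i:=\paa_i\tau(x_0)\neq0,\qquad
\ell:=\sum_i\nu_iy_i,\qquad D_i:=\nu_i^{-1}\paa_i .
\]

{\bf 1st step: the linearized equations.} As $d\tau(x_0)\neq0$, both families
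have $k(x_0)=1$. By lemma \ref{t5.2} (d) and the symmetry of $\beta$, the
ratio $b_i/a_i$ does not depend on $i$. So
$(\tau\beta_{ij})(x_0)=\alpha_i\alpha_j$ with $\alpha_i^2=\nu_i$. The same
holds for the second family. After changing the signs of some $e_i'$ we may
assume that the $\alpha_i$ are the same for both.

Expand all functions in homogeneous terms from $\C[y][\ell^{-1}]$. The leading
term of $\beta_{ij}$ and of $\beta'_{ij}$ is $\alpha_i\alpha_j/\ell$. Suppose
that the rotation coefficients are not all equal. Then
\[
\lambda_{ij}:=\beta'_{ij}/\beta_{ij}=1+w_{ij}+(\text{terms of degree}>r),
\]
where $w=(w_{ij})_{i\neq j}$ is symmetric, nonzero, and homogeneous of some
degree $r\geq1$. By \eqref{5.1},
\[
\paa_l\log\lambda_{ij}=-\frac{\beta_{il}\beta_{lj}}{\beta_{ij}}
\left(\frac{\lambda_{il}\lambda_{lj}}{\lambda_{ij}}-1\right).
\]
The terms of degree $r-1$ give
\begin{equation}\label{6.1}
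\ell D_lw_{ij}=w_{ij}-w_{il}-w_{jl}\qquad(i,j,l\text{ distinct}).
\end{equation}
Let $\mathfrak a\subset\C^N$ be the span of the values at $x_0$ of
$\Delta_0$, $\Delta_\infty$ and $E$. By lemma \ref{t5.2} (b) these fields
annihilate $\lambda_{ij}$ and are tangent to $\Theta$. Hence
\begin{equation}\label{6.2}
\sum_lc_l\,\paa_lw=0,\qquad\sum_lc_l\nu_l=0\qquad
\text{for all }c\in\mathfrak a .
\end{equation}

{\bf 2nd step: $r\leq2$.} Fix an index, say $1$, and let $I$ be the set $I_p$
which contains it. Let $\delta\in\mathfrak a$ be the indicator vector of $I$.
Let $\rho\in\mathfrak a$ be $E(x_0)$ minus a multiple of $\delta$, chosen so
that $\rho_1=0$. Then $\rho_j\neq0$ for $j\in I-\{1\}$, as the eigenvalues at
a pole are distinct. Put $g_j:=1/\rho_j$ for these $j$, and $g_j:=0$ for
$j\notin I$. For $j\neq1$ the vector $c^j:=\delta-g_j\rho\in\mathfrak a$ has
$c^j_1=1$ and $c^j_j=0$. Define the matrix
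\[
\kappa_{jl}:=c^j_l\,\nu_l/\nu_1\qquad(j,l\neq1).
\]
Its diagonal vanishes, and its rows sum to $-1$ by \eqref{6.2}.

Use \eqref{6.2} with $c=c^j$ to express $\paa_1w_{1j}$ by the other
derivatives, and then apply \eqref{6.1}. This gives $\ell D_1w=K_1w$, where
$K_1$ is the constant linear map
\begin{align*}
(K_1w)_{ij}&=w_{ij}-w_{1i}-w_{1j}\qquad(i,j\neq1),\\
(K_1w)_{1j}&=w_{1j}+\sum_{l\neq1,j}\kappa_{jl}\,(w_{1l}+w_{jl}).
\end{align*}
In the same way $\ell D_lw=K_lw$ with a constant $K_l$, for every $l$. Euler's
identity becomes
\[
r\,w=\sum_lt_lK_l\,w,\qquad t_l:=\nu_ly_l/\ell,\qquad\sum_lt_l=1 .
\]
As $w\neq0$, the polynomial $\det(r-\sum_lt_lK_l)$ vanishes on a dense subset
of the hyperplane $\sum_lt_l=1$, hence on all of it. In particular $r$ is an
eigenvalue of $K_1$.

Suppose $r\geq3$. Let $\omega$ be an eigenvector, and put $p_j:=\omega_{1j}$.
The first formula for $K_1$ gives $\omega_{ij}=-(p_i+p_j)/(r-1)$ for
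$i,j\neq1$. So $p\neq0$. The second formula then gives
\[
(r-1)\,p=\frac{r-2}{r-1}\,\kappa p+\frac{p}{r-1},
\qquad\text{that is,}\qquad\kappa p=r\,p .
\]
Let ${\bf 1}$ be the vector with all entries $1$. By the definition of $c^j$,
the image of $\kappa$ lies in the span of ${\bf 1}$ and $g$. We have
$\kappa{\bf 1}=-{\bf 1}$. Since
$\sum_{l\neq1}\rho_l\nu_lg_l=\sum_{l\in I-\{1\}}\nu_l=-\nu_1$, we also have
$\kappa g\in g+\C{\bf 1}$. Therefore $(\kappa+1)(\kappa-1)\kappa=0$. This
contradicts $r\geq3$.

{\bf 3rd step: $r\leq2$ is impossible.} Write
\[
\lambda_{ij}=\frac{\tau'\beta'_{ij}}{\tau\beta_{ij}}\cdot\frac{\tau}{\tau'}.
\]
The first factor is holomorphic. The second is $1$ plus terms of degree at
least $3$. So $w$ is a polynomial. Write $w=\ell^m\omega$, where $m\geq0$ and
$\omega$ is a polynomial which does not vanish identically on $\ell=0$. As
$D_l\ell=1$, equation \eqref{6.1} gives on $\ell=0$
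\begin{equation}\label{6.3}
(m-1)\,\omega_{ij}+\omega_{il}+\omega_{jl}=0\qquad(i,j,l\text{ distinct}).
\end{equation}
For a fixed triple these are three equations with determinant $(m+1)(m-2)^2$.
So $m=2$, and $\omega_{ij}+\omega_{il}+\omega_{jl}=0$ for all triples.

Take four distinct indices $i,j,l,q$. Add the equations for $ijl$ and $ijq$,
and subtract those for $ilq$ and $jlq$. This gives $\omega_{ij}=\omega_{lq}$.
As $N\geq5$, any two pairs which meet are disjoint from a common third pair.
So all $\omega_{ij}$ are equal on $\ell=0$, and hence zero. This is a
contradiction.

Thus the two families have the same rotation coefficients near $x_0$. Lemma
\ref{t5.2} (c) completes the proof. \hfill$\Box$

\section{Real solutions}\label{s7}

In this section we add the real structure and prove theorem \ref{t1.3} and
theorem \ref{t1.4} (b). Put $\iota(u,v):=(\overline v,\overline u)$.

\begin{definition}\label{t7.1}
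A \emph{$tt^*$ solution} is a family of $tt^*$ type over an $\iota$-invariant
$T$, together with a flat antiholomorphic involution $\varkappa$ of $H$. It
covers $(z,x)\mapsto(1/\overline z,\iota x)$, is antilinear on the fibres, and
satisfies $P(\varkappa a,\varkappa b)=\overline{P(a,b)}$. The \emph{real
locus} $T_\R$ is the fixed set of $\iota$. For $x\in T_\R-\Theta$ the
\emph{metric} is the hermitian form $h=P(\,\cdot\,,\varkappa\,\cdot\,)$ on
$H^0(H_x)$.
\end{definition}

The fibres over $T_\R$ are the semisimple TERP(0) bundles of
\cite[definition 16.1]{GH15}. Conversely, the real structure of such a bundle
extends to its universal isomonodromic deformation, by the uniqueness of that
deformation.

Choose $e_{n+i}:=\varkappa e_i$. Evaluation at $z=\infty$ shows that $h$ has
the matrix
\begin{equation}\label{7.1}
h_{ij}=\beta_{n+j,i}=\mathsf m_{ji}
\end{equation}
in the canonical frame. This matrix is hermitian and orthogonal, so
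$h^{-1}=\overline h$. Hence its spectrum is invariant under
$\lambda\mapsto\lambda^{-1}$.

\medskip
{\bf Proof of theorem \ref{t1.3}:} The set to be removed is
$T_\R\cap\Sing\Theta$. For $n\geq3$, theorem \ref{t1.1} (d) gives
$\dim_\C\Sing\Theta\leq2n-3$. As $T_\R$ is totally real of dimension $2n$, the
removed set has real codimension at least $3$. For $n=2$ we have
$\dim\Sing\Theta\leq2$ by theorem \ref{t1.1} (c). But $\Sing\Theta$ is
invariant under the three independent fields $\Delta_0,\Delta_\infty,E$, so it
is empty.

(a) Let $x_0\in T_\R$ be a smooth point of $\Theta$. Then $k(x_0)=1$, which
gives the splitting type. Because of $\varkappa$, the divisor $\Theta$ is
$\iota$-invariant. So it has a local equation $f$ which is real on $T_\R$,
with $df\neq0$. Hence the wall is a smooth real hypersurface. By \eqref{7.1}
and lemma \ref{t5.2} (d), $C:=fh$ is real analytic and has rank exactly one on
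the wall. As $C$ is hermitian, $\tr C\neq0$ there.

(b) The minors of $C$ of size $j$ are divisible by $f^{j-1}$. Therefore
\[
\chi(\lambda):=f\det(\lambda-h)=f\lambda^n-(\tr C)\lambda^{n-1}+\dots
\]
has real analytic coefficients. By the symmetry of the spectrum they are
palindromic up to a common sign. So on the wall $\chi$ has degree $n-1$, a
simple root at $0$, and $n-2$ nonzero roots. Nearby, these $n-2$ roots keep
their signs. The remaining two eigenvalues are asymptotic to $\tr C/f$ and
$f/\tr C$. They have the same sign, and both change sign with $f$.
\hfill$\Box$

\medskip
{\bf Proof of theorem \ref{t1.4} (b):} Choose real equations of the two
divisors as above. A holomorphic jet is determined by its restriction to
$T_\R$. So the two divisors have the same $3$-jet. By section \ref{s6} there
are signs $\varepsilon_1,\dots,\varepsilon_{2n}$ with
$\beta'_{ij}=\varepsilon_i\varepsilon_j\beta_{ij}$ for $i\neq j$. Thus
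$h'_{ij}=\varepsilon_i\varepsilon_{n+j}h_{ij}$. Near a principal point no
entry of $h$ vanishes, and both matrices are hermitian. Hence
$\varepsilon_i\varepsilon_{n+j}=\varepsilon_j\varepsilon_{n+i}$ for all $i,j$.
This means that $\varepsilon_{n+j}=\pm\varepsilon_j$ with one common sign. So
$h'_{ij}=\pm\varepsilon_i\varepsilon_jh_{ij}$. \hfill$\Box$

\end{document}
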